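\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\phi\varphi
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\bg{\mathbf g}
\newcommand\bG{\mathbf G}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bc{\mathbf c}
\newcommand\cQ{\mathcal Q}
\newcommand\cN{\mathcal N}
\newcommand\cB{\mathcal B}
\newcommand\Dmin{D_{\min}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\subjclass[2020]{Primary 11A25; Secondary 11L07, 11N37, 11N64, 11N69}
\keywords{additive function, joint equidistribution, Siegel--Walfisz theorem}

\begin{document}
\title[Joint equidistribution of additive functions]{A short proof of the joint equidistribution of polynomially-defined additive functions}
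\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singha Roy proved an analogue of the Siegel--Walfisz theorem for additive functions $g_1,\dots,g_M$ whose values at the primes are given by polynomials with linearly independent derivatives. We give a short proof, valid in the same ranges of moduli. One differentiation replaces all the large prime factors of an integer by independent random units, and dominated convergence then gives the main term for all moduli at once. The argument also yields the two companion theorems on integers with many large prime factors, each with one prime factor fewer than before. For squarefree moduli the resulting number, $2M-1$, is best possible.
\end{abstract}
\maketitle

\section{Introduction}
Integer-valued arithmetic functions $g_1,\dots,g_M$ are called \textsf{jointly equidistributed} modulo $q$ when the vector $\bg=(g_1,\dots,g_M)$ satisfies
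\begin{equation}\label{eq:def}
\#\{n\le x:\bg(n)\equiv\bb\pmod q\}\sim\frac{x}{q^M}\quad\text{as }x\to\infty
\end{equation}
for every $\bb\in\Z^M$. For additive functions and a fixed modulus, Delange \cite{delange69,delange74} determined exactly when this happens. We write $\cQ$ for the set of fixed moduli for which it does.

We are concerned with moduli that grow with $x$. An additive function $g\colon\mathbb N\to\Z$ is \textsf{defined by} a nonconstant polynomial $G\in\Z[T]$ if $g(p)=G(p)$ at every prime $p$; its values at higher prime powers are arbitrary. Pollack and Singha Roy \cite{PSR23} showed that the sum of the prime factors of $n$ is equidistributed uniformly for $q$ up to any fixed power of $\log x$, and they later obtained a nearly optimal error term \cite{PSR24}. Akande \cite{akande} treated a single function defined by a general polynomial. For families, Singha Roy proved the following theorem \cite[Theorem 1.1]{SR}.

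Throughout, $g_1,\dots,g_M$ are fixed additive functions, defined by polynomials $G_1,\dots,G_M$ \emph{whose derivatives are linearly independent over $\Q$}. The largest and smallest of the degrees of the $G_i$ are $D$ and $\Dmin$.

\begin{thm}\label{thm:main}
Fix $K\ge1$ and $\delta\in(0,1]$. The relation \eqref{eq:def} holds uniformly in $\bb$ and in those $q\in\cQ$ with $q\le(\log x)^K$ for which one of the following is true.
\begin{enumerate}
\item[(i)] $M=1$, and $q$ is squarefree or $\Dmin=1$.
\item[(ii)] $M\ge2$, $q^{M-1}\le(\log x)^{1-\delta}$, and $q$ is squarefree or $\Dmin=1$.
\item[(iii)] $q^{M-1/\Dmin}\le(\log x)^{1-\delta}$.
\end{enumerate}
\end{thm}

The examples in \cite[\S4.1]{SR} show that these ranges are essentially sharp. Our purpose is to give a short proof of the theorem.

The proof in \cite{SR} isolates the $\lfloor\log\log\log x\rfloor$ largest prime factors of $n$ and frees them from congruence conditions one at a time. Its longest step, \cite[Proposition 3.2]{SR}, is an asymptotic formula for the number of solutions of the resulting system of congruences. That step uses the bounds of Weil and of Cochrane and Zheng, Smith normal forms, and a reduction to a bounded modulus. The remaining $n$ are handled by estimates for smooth numbers, the Brun--Titchmarsh inequality and a theorem of Konyagin.

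Two observations shorten this. First, all the large prime factors can be replaced by random units simultaneously, by interpolating linearly and differentiating once (Lemma \ref{lem:replace}). This requires no ordering of the primes and no preliminary discarding of integers. In particular it covers the $n$ with few large prime factors, so that no sieve is needed for them. Second, after the replacement, the Fourier coefficients of the main term do not depend on $q$ and have a summable majorant. Each nontrivial one tends to zero by the definition of $\cQ$, so uniformity in $q$ follows from dominated convergence. No asymptotic count of solutions is needed. Besides the Siegel--Walfisz theorem and classical estimates of Mertens and Landau, we quote only Hua's bound for complete exponential sums, an older and less precise relative of the bounds used in \cite{SR}.

Several ideas here are borrowed. The principle that large prime factors mix the residue classes comes from \cite{PSR23}; see also K\'atai \cite{katai}. The closest antecedent of our argument is \cite{PSR24}. A formula much like \eqref{eq:replace} is derived in \S2 of that paper by removing primes successively, and in \S3 the resulting bound is summed over frequencies to treat the sum of the prime factors. (For a complex-analytic approach to such mean values, see \cite{SRLSD}.) Our interpolation is the continuous form of Lindeberg's replacement method in probability. The summable majorant is the usual one for a singular series in the circle method.

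A little more work gives complete uniformity when $n$ is required to have several prime factors above $q$. Let $P_k(n)$ be the $k$th largest prime factor of $n$, counted with multiplicity, and put $P_k(n)=1$ if there is none.

\begin{thm}\label{thm:general}
Suppose that $D\ge2$. Fix $K\ge1$ and an integer $k\ge MD$. Then, as $x\to\infty$,
\begin{equation}\label{eq:restricted}
\#\{n\le x:P_k(n)>q,\ \bg(n)\equiv\bb\ (\mathrm{mod}\ q)\}
\sim\frac{\#\{n\le x:P_k(n)>q\}}{q^M}\sim\frac{x}{q^M},
\end{equation}
uniformly in $\bb$ and in $q\in\cQ$ with $q\le(\log x)^K$.
\end{thm}

\begin{thm}\label{thm:squarefree}
Fix $K\ge1$ and an integer $k\ge2M-1$. Then \eqref{eq:restricted} holds uniformly in $\bb$ and in squarefree $q\in\cQ$ with $q\le(\log x)^K$.
\end{thm}

The cases $k=MD+1$ and $k=2M$ are Theorems 1.2 and 1.3 of \cite{SR}. Whether $2M-1$ suffices was left open in \cite[\S6.1]{SR}. We show in subsection \ref{subsec:optimal} that $2M-2$ does not suffice for any $M\ge2$.

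\subsection*{Notation and conventions:}
We put $L=\log x$, $e(t)=\exp(2\pi it)$, $\bG=(G_1,\dots,G_M)$ and $U_q=(\Z/q\Z)^\times$, and we assume that $x$ is large. Both $p$ and $\ell$ denote primes. The functions $\Omega$ and $\omega$ count prime factors with and without multiplicity. The letter $\eta$ stands for an arbitrary fixed positive number. Implied constants may depend on $\bG$ and on fixed parameters, but never on $x$, $q$ or $\bb$. We use freely that $\sum_{d\mid q}1$, $q/\phi(q)$ and $C^{\omega(q)}$ (for fixed $C$) are $O(q^\eta)$.

\section{Preliminaries: Polynomial values at random units}
Given $q$, let $\nu_j(\bb)$ be the probability that $\bG(v_1)+\dots+\bG(v_j)\equiv\bb\pmod q$, where $v_1,\dots,v_j$ are independent and uniform in $U_q$. Put $\|\nu_j\|=\max_{\bb}\nu_j(\bb)$. This is nonincreasing in $j$, because
\begin{equation}\label{eq:conv}
\nu_{j+1}(\bb)=\frac1{\phi(q)}\sum_{v\in U_q}\nu_j(\bb-\bG(v)).
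\end{equation}
For $\theta\in(\Q/\Z)^M$ with $q\theta=0$, set
\[
\rho(\theta)=\frac1{\phi(q)}\sum_{v\in U_q}e(\theta\cdot\bG(v)).
\]
If $\theta$ has order $d$, then $U_q\to U_d$ is a surjective homomorphism, so we may replace $q$ by $d$ here. Thus $\rho(\theta)$ does not depend on $q$. By orthogonality, for all $j\ge0$ (with $0^0=1$),
\begin{equation}\label{eq:fourier}
\nu_j(\bb)=\frac1{q^M}\sum_{\theta:\,q\theta=0}e(-\theta\cdot\bb)\rho(\theta)^j.
\end{equation}

The following bound is due to Hua \cite{hua}; see also \cite[Theorem 7.1]{vaughan}.

\begin{prop}\label{prop:hua}
Let $F\in\Q[T]$ have degree at most $D$, and let $s$ be the least common denominator of the coefficients of $F(T)-F(0)$. Then $\sum_{u=1}^s e(F(u))\ll_{D,\eta}s^{1-1/D+\eta}$.
\end{prop}

\begin{lem}\label{lem:rho}
If $\theta\in(\Q/\Z)^M$ has order $d$, then $\rho(\theta)\ll d^{-1/D+\eta}$.
\end{lem}

\begin{proof}
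Write $\bG(T)=\sum_{i=0}^D\ba_iT^i$. By the independence of the derivatives, $\ba_1,\dots,\ba_D$ span $\Q^M$. The lattice they generate therefore contains $\Delta\Z^M$ for some fixed integer $\Delta\ge1$.

Represent $\theta$ by a vector in $d^{-1}\Z^M$. M\"obius inversion gives
\[
\phi(d)\rho(\theta)=\sum_{h\mid d}\mu(h)\sum_{u=1}^{d/h}e(\theta\cdot\bG(hu)).
\]
For a given $h$, let $s$ be the least common denominator of the numbers $h^i\,\theta\cdot\ba_i$ with $1\le i\le D$. Then $s\mid d/h$. Also $sh^D\theta\cdot\ba_i\in\Z$ for these $i$, so $\Delta sh^D\theta\in\Z^M$, and hence $s\ge d/(\Delta h^D)$. The inner sum consists of $d/(hs)$ complete periods. By Proposition \ref{prop:hua}, it is $\ll(d/h)s^{-1/D+\eta}\ll d^{1-1/D+\eta}$. Now sum over $h$, divide by $\phi(d)$, and rename $\eta$.
\end{proof}

\begin{cor}\label{cor:local}
The following hold.
\begin{enumerate}
\item[(i)] If $J\ge(M+2)D$, then $\sum_{\theta\in(\Q/\Z)^M}|\rho(\theta)|^J$ converges.
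\item[(ii)] If $1\le r\le MD$, then $\|\nu_r\|\ll q^{-r/D+\eta}$.
\item[(iii)] We have $\|\nu_1\|\ll q^{-1/\Dmin+\eta}$. If $q$ is squarefree, then $\|\nu_1\|\ll q^{-1+\eta}$.
\end{enumerate}
\end{cor}

\begin{proof}
At most $d^M$ elements $\theta$ have order $d$. So the series in (i) is $\ll\sum_d d^{-2+\eta}$, and \eqref{eq:fourier} gives $\|\nu_r\|\ll q^{-M}\sum_{d\mid q}d^{M-r/D+\eta}$, which implies (ii).

For (iii), keep just one congruence $G_i(v)\equiv b_i\pmod q$, with $\deg G_i=\Dmin$. The first bound is (ii), with $r=1$, for the family consisting of $G_i$ alone. If $q$ is squarefree, the Chinese Remainder Theorem shows that this congruence has at most $|a|D^{\omega(q)}$ solutions, where $a$ is the leading coefficient of $G_i$.
\end{proof}

\section{Preparation for Theorems \ref{thm:main}--\ref{thm:squarefree}: Replacing the large prime factors}\label{sec:main}
Fix $K\ge1$, $\epsilon\in(0,1/4]$ and an integer $k\ge0$. (Theorem \ref{thm:main} needs only $k=0$.) Set
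\[
y=\exp(L^\epsilon),\qquad J=k+(M+2)D,\qquad A=KM+1.
\]
We always take $q\le L^K$, so that $q<y$ and $x/L^A=o(x/q^M)$.

Let $W(n)$ be the number of primes $p>y$ with $p\parallel n$, and let $n^\flat$ be $n$ divided by the product of these primes. Let $\cN_k$ be the set of positive integers having at least $k$ prime factors greater than $q$, counted with multiplicity. For $k\le0$, this is the set of all positive integers. We wish to estimate
\[
N_k(\bb)=\#\{n\le x:n\in\cN_k,\ \bg(n)\equiv\bb\pmod q\}.
\]

\begin{prop}\label{prop:main}
Uniformly in $\bb$ and in $q\in\cQ$ with $q\le L^K$,
\[
N_k(\bb)=(1+o(1))\frac{x}{q^M}+\Sigma_k,\quad\text{where}\quad
\Sigma_k=\sum_{\substack{n\le x,\ n\in\cN_k\\1\le W(n)<J}}\nu_{W(n)}\big(\bb-\bg(n^\flat)\big).
\]
\end{prop}

We need two lemmas. The first carries out the replacement.

\begin{lem}\label{lem:replace}
Uniformly in $q\le L^K$ and in $\theta$ with $q\theta=0$,
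\begin{equation}\label{eq:replace}
\sum_{\substack{n\le x\\n\in\cN_k}}e(\theta\cdot\bg(n))
=\sum_{\substack{n\le x\\n\in\cN_k}}e(\theta\cdot\bg(n^\flat))\rho(\theta)^{W(n)}+O\Big(\frac{x}{L^A}\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:model}
N_k(\bb)=\sum_{\substack{n\le x\\n\in\cN_k}}\nu_{W(n)}\big(\bb-\bg(n^\flat)\big)+O\Big(\frac{x}{L^A}\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $f(n)=e(\theta\cdot\bg(n))$ and $\rho=\rho(\theta)$. The Siegel--Walfisz theorem \cite[Corollary 11.21]{MV} says that, for fixed $C$ and $q\le(\log X)^C$, each class in $U_q$ contains $\operatorname{li}(X)/\phi(q)+O(X/(\log X)^C)$ primes up to $X$. Now $f(p)-\rho$ is a bounded function of $p\bmod q$ with mean zero on $U_q$. Taking $C=(A+K+1)/\epsilon$ and summing over the classes, we get
\begin{equation}\label{eq:SW}
\sum_{y<p\le X}(f(p)-\rho)\ll\frac{X}{L^{A+1}}\qquad(X\ge y).
\end{equation}
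For $0\le t\le1$, define
\[
f_t(n)=f(n^\flat)\prod_{p\parallel n,\ p>y}\big(tf(p)+(1-t)\rho\big).
\]
Then $|f_t|\le1$, and the summands on the left and right of \eqref{eq:replace} are $f_1(n)$ and $f_0(n)$. By the product rule,
\[
\frac{d}{dt}f_t(n)=\sum_{p\parallel n,\ p>y}(f(p)-\rho)f_t(n/p).
\]
Write $n=mp$. Since $p>q$, we have $n\in\cN_k$ exactly when $m\in\cN_{k-1}$. Therefore
\begin{align*}
\frac{d}{dt}\sum_{\substack{n\le x\\n\in\cN_k}}f_t(n)
&=\sum_{\substack{m\le x/y\\m\in\cN_{k-1}}}f_t(m)\sum_{\substack{y<p\le x/m\\p\nmid m}}(f(p)-\rho)\\
&\ll\sum_{m\le x/y}\Big(\frac{x}{mL^{A+1}}+L\Big)\ll\frac{x}{L^A},
\end{align*}
by \eqref{eq:SW} and the bound $\omega(m)\ll L$. Integrating over $0\le t\le1$ gives \eqref{eq:replace}. To deduce \eqref{eq:model}, multiply by $e(-\theta\cdot\bb)$, average over $\theta$, and use \eqref{eq:fourier}.
\end{proof}

The second lemma is a standard count of the integers with $W(n)$ small. Let $\cB=\{m:W(m)=0\}$, and note that $n^\flat\in\cB$ for every $n$.

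\begin{lem}\label{lem:few}
The following hold.
\begin{enumerate}
\item[(i)] $\sum_{m\in\cB}1/m\ll L^\epsilon$.
\item[(ii)] Only $O(x/L^A)$ integers $n\le x$ have $n^\flat>\sqrt x$ or $W(n)=0$.
\item[(iii)] Given $m\le\sqrt x$, only $O(x/(mL^{1-\epsilon}))$ integers $n\le x$ have $n^\flat=m$ and $W(n)<J$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:few}
\#\{n\le x:W(n)<J\}\ll x/L^{1-2\epsilon}.
\end{equation}
\end{lem}

\begin{proof}
For $3/4\le\sigma\le1$, the Euler product gives $\sum_{m\in\cB}m^{-\sigma}\ll\exp(\sum_{p\le y}p^{-\sigma})$. With $\sigma=1$, Mertens' estimate yields (i). For (ii) we use Rankin's trick. Take $\sigma=1-1/\log y$, so that $p^{-\sigma}\le3/p$ for $p\le y$. The number of $n\le x$ with $n^\flat>\sqrt x$ is at most
\[
\sum_{m\in\cB,\ m>\sqrt x}\frac xm\le x^{1-(1-\sigma)/2}\sum_{m\in\cB}m^{-\sigma}\ll x\exp(-L^{1-\epsilon}/2)L^{3\epsilon}\ll\frac{x}{L^A}.
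\]
Any other $n$ with $W(n)=0$ satisfies $n=n^\flat\le\sqrt x$.

In (iii), the integer $n/m$ is at most $x/m$ and has fewer than $J$ prime factors. By Landau's estimate \cite[Theorem 437]{HW}, there are $\ll X(\log\log X)^J/\log X$ such integers up to $X$. Apply this with $X=x/m\in[\sqrt x,x]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
In \eqref{eq:model}, the terms with $W(n)=0$ contribute $O(x/L^A)$ by Lemma \ref{lem:few}(ii). Every $n$ with $W(n)\ge J$ lies in $\cN_k$, and by \eqref{eq:fourier} these $n$ contribute
\[
\frac{x}{q^M}\sum_{\theta:\,q\theta=0}e(-\theta\cdot\bb)S_x(\theta),\quad\text{where}\quad
S_x(\theta)=\frac1x\sum_{\substack{n\le x\\W(n)\ge J}}e(\theta\cdot\bg(n^\flat))\rho(\theta)^{W(n)}.
\]
Note that $S_x(\theta)$ involves neither $q$ nor $\bb$. By \eqref{eq:few}, $S_x(0)\to1$. Let $\Theta$ be the set of all nonzero $\theta\in(\Q/\Z)^M$ that are annihilated by some element of $\cQ$. It suffices to show that
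\begin{equation}\label{eq:dominated}
\sum_{\theta\in\Theta}|S_x(\theta)|\to0\quad\text{as }x\to\infty.
\end{equation}

Fix $\theta\in\Theta$, and fix $q_0\in\cQ$ with $q_0\theta=0$. Joint equidistribution modulo $q_0$ gives
\begin{equation}\label{eq:fixed}
\frac1x\sum_{n\le x}e(\theta\cdot\bg(n))\to0.
\end{equation}
By \eqref{eq:replace} (with modulus $q_0$ and $k=0$) and \eqref{eq:few}, this average differs from $S_x(\theta)$ by $o(1)$. So each term of \eqref{eq:dominated} tends to zero. Moreover $|S_x(\theta)|\le|\rho(\theta)|^J$, which is summable by Corollary \ref{cor:local}(i). Dominated convergence now gives \eqref{eq:dominated}.
\end{proof}

\section{Unrestricted inputs: Proof of Theorem \ref{thm:main}}
Take $k=0$, $\epsilon=\delta/4$ and $\eta=\epsilon/K$. In each of the three cases of the theorem, Corollary \ref{cor:local}(iii) gives
\[
q^M\|\nu_1\|\ll q^\eta L^{1-\delta}\le L^{1-3\epsilon}.
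\]
Since $\|\nu_j\|\le\|\nu_1\|$ for $j\ge1$, it follows from \eqref{eq:few} that
\[
\Sigma_0\ll\|\nu_1\|\frac{x}{L^{1-2\epsilon}}\ll\frac{x}{q^ML^{\epsilon}}.
\]
Proposition \ref{prop:main} completes the proof. \hfill\qedsymbol

\begin{rmk}
It is noted in \cite{SR} that the results are also uniform over all $\bg$ defined by a given $\bG$. Our proof gives this too, since only \eqref{eq:fixed} depends on the particular $\bg$. Fix $\theta$, of order $d$. Sort the families satisfying \eqref{eq:fixed} into finitely many classes according to their values mod $d$ at the prime powers up to $Z$. Two families in one class agree mod $d$ at all but $x\sum_{p^a>Z,\,a\ge2}p^{-a}$ of the $n\le x$. Letting $Z\to\infty$ shows that \eqref{eq:fixed} is uniform over these families. One then applies dominated convergence to the supremum of $|S_x(\theta)|$ over them.
\end{rmk}

\section{Restricted inputs and general moduli: Proof of Theorem \ref{thm:general}}
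We begin with a reduction common to Theorems \ref{thm:general} and \ref{thm:squarefree}. Let $k\ge1$, so that $\cN_k=\{n:P_k(n)>q\}$, and take $\epsilon=1/(2k+2)$. By \eqref{eq:few}, $\cN_k$ contains all but $o(x)$ of the $n\le x$. This proves the second relation in \eqref{eq:restricted}. The first is trivial for $q=1$, so assume that $q\ge2$. Put
\[
E_k=\max_{1\le r\le k}\|\nu_r\|\,q^{-\lceil(k-r)/2\rceil}.
\]

\begin{lem}\label{lem:restricted}
We have $\Sigma_k\ll xE_k/L^{1/2}+x/L^A$.
\end{lem}

\begin{proof}
We first record two estimates. The reciprocals of the integers in $(q,y]$ lying in one class mod $q$ have sum $O(L^\epsilon/q)$. So \eqref{eq:conv} gives, for every $\bc\in\Z^M$,
\begin{equation}\label{eq:medium}
\sum_{q<p\le y}\frac{\nu_j(\bc-\bG(p))}{p}\ll L^\epsilon\nu_{j+1}(\bc).
\end{equation}
Next, let $s$ run over the squarefull numbers (including $1$) with no prime factor up to $q$. Since $\Omega(s)-\omega(s)\ge\lceil\Omega(s)/2\rceil$, we have for $0\le u\le k$
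\begin{equation}\label{eq:squarefull}
\Big(\frac q2\Big)^{\lceil u/2\rceil}\sum_{\Omega(s)\ge u}\frac1s
\le\sum_s\frac{(q/2)^{\Omega(s)-\omega(s)}}{s}
\le\prod_{p>q}\Big(1+\frac q{p^2}\Big)\ll1.
\end{equation}

By parts (ii) and (iii) of Lemma \ref{lem:few},
\[
\Sigma_k\ll\frac{x}{L^A}+\frac{x}{L^{1-\epsilon}}\sum_{1\le j<J}\ \sum_{m\in\cB\cap\cN_{k-j}}\frac{\nu_j(\bb-\bg(m))}{m}.
\]
It is enough to show that each inner sum is $O(L^{k\epsilon}E_k)$. For $j\ge k$, this follows from Lemma \ref{lem:few}(i), as $\|\nu_j\|\le\|\nu_k\|\le E_k$.

Suppose that $j<k$. Given $m$, let $s$ be the product of the prime powers $p^a\parallel m$ with $p>q$ and $a\ge2$, and put $i=\max\{0,k-j-\Omega(s)\}$. At least $i$ primes above $q$ divide $m$ exactly, and they are at most $y$ because $m\in\cB$. Thus $m=m'sp_1\cdots p_i$, where $m'\in\cB$, $q<p_1,\dots,p_i\le y$, $\Omega(s)\ge k-j-i$, and
\[
\bg(m)=\bg(m's)+\bG(p_1)+\dots+\bG(p_i).
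\]
For each $i\le k-j$, sum over $p_1,\dots,p_i$ by \eqref{eq:medium}, then over $s$ by \eqref{eq:squarefull}, and then over $m'$ by Lemma \ref{lem:few}(i). The result is
\[
\ll L^{i\epsilon}\|\nu_{j+i}\|\cdot q^{-\lceil(k-j-i)/2\rceil}\cdot L^\epsilon\le L^{k\epsilon}E_k.\qedhere
\]
\end{proof}

By Proposition \ref{prop:main} and Lemma \ref{lem:restricted}, the first relation in \eqref{eq:restricted} follows once we know that
\begin{equation}\label{eq:goal}
E_k\ll q^{-M+\eta},
\end{equation}
since we may take $\eta=1/(4K)$. As $E_k$ is nonincreasing in $k$, only the least value of $k$ in each theorem has to be checked.

For $k=MD$ with $D\ge2$, the bound \eqref{eq:goal} follows from Corollary \ref{cor:local}(ii), because $r/D+(k-r)/2\ge k/D=M$. This proves Theorem \ref{thm:general}. \hfill\qedsymbol

\section{Restricted inputs and squarefree moduli: Proof of Theorem \ref{thm:squarefree}}
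We use B\'ezout's theorem in the following form (see \cite[Theorem 1]{wooley}). A system of $t$ polynomial equations of degree at most $D$ in $t$ unknowns over $\F_\ell$ has at most $D^t$ solutions at which the Jacobian determinant is nonzero.

\begin{lem}\label{lem:bezout}
If $q$ is squarefree and $1\le r\le2M$, then $\|\nu_r\|\ll q^{-\lceil r/2\rceil+\eta}$.
\end{lem}

\begin{proof}
By the Chinese Remainder Theorem, it suffices to show that $\bG(v_1)+\dots+\bG(v_r)=\bb$ has $O(\ell^{\lfloor r/2\rfloor})$ solutions in $\F_\ell^r$. We may assume that $\ell$ is large, so that the $G_i'$ are linearly independent over $\F_\ell$. Sort the solutions into $O(1)$ classes according to the rank $t$ of the matrix $(G_i'(v_j))_{i,j}$ and the position of a nonzero $t\times t$ minor. By symmetry, suppose that this minor lies in the first $t$ columns.

If $t\ge r/2$, choose $v_{t+1},\dots,v_r$ freely. B\'ezout's theorem, applied to the $t$ equations indexed by the rows of the minor, leaves at most $D^t$ choices for $(v_1,\dots,v_t)$. This gives $O(\ell^{r-t})$ solutions.

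If $t<r/2$, choose $v_1,\dots,v_t$ freely. As $t<M$, some nonzero $\bc\in\F_\ell^M$ is orthogonal to $\bG'(v_1),\dots,\bG'(v_t)$, and hence to every column. Each remaining $v_j$ is then a root of the nonzero polynomial $\bc\cdot\bG'(T)$. This gives $O(\ell^t)$ solutions.

In both cases the exponent is at most $\lfloor r/2\rfloor$.
\end{proof}

For $k=2M-1$, we have $\lceil r/2\rceil+\lceil(k-r)/2\rceil=M$. So Lemma \ref{lem:bezout} gives \eqref{eq:goal}, and Theorem \ref{thm:squarefree} follows. \hfill\qedsymbol

\subsection{Optimality of the restriction in Theorem \ref{thm:squarefree}}\label{subsec:optimal}
The example given in \cite[\S6.1]{SR} for $M=2$ extends to every $M\ge2$. Take $G_i(T)=T^{2i-1}$, $k=2M-2$ and $K=3$. By Delange's criteria, all large primes belong to $\cQ$ (see \cite[Corollary 2.5]{SR}). Let $q$ be a prime in $(L^2,2L^2]$.

Since $\bG(-v)=-\bG(v)$, pairing off the variables shows that $\nu_k(\mathbf0)\ge q^{1-M}$. There are $\gg x/L$ integers $n\le x$ that are products of $k$ distinct primes exceeding $y$, as one sees by taking all but the largest prime from $(y,x^{1/(2k)}]$. Keeping only these $n$ in \eqref{eq:model}, we obtain
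\[
N_{2M-2}(\mathbf0)\gg\frac{x}{q^{M-1}L}\ge L\cdot\frac{x}{q^M}.
\]
Hence \eqref{eq:restricted} fails for $k=2M-2$.

\end{document}
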